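\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Imm}{\mathbb{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\wtA}{\widetilde A}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title{Anisotropic diffusion from the power densities of three solutions in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a planar diffusion tensor $\gamma$ from the power densities $\gamma\nabla u_i\cdot\nabla u_j$ of solutions of $\nabla\cdot\gamma\nabla u_i=0$. We prove that any three boundary conditions that are linearly independent modulo constants determine the anisotropy of any bounded measurable, uniformly elliptic $\gamma$, and that no two boundary conditions do so. The determination is H\"older stable under a fractional smoothness bound of any positive order. On a simply connected domain, the conditions $\cos s,\sin s,\sin2s$ determine the whole tensor in the measurable class, with an explicit and Lipschitz stable reconstruction in the smooth case. Among tensors with continuous determinant, any three independent conditions determine the whole tensor, on any domain and on any compact surface with boundary.
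\end{abstract}

\section{Introduction}

In acousto-electric tomography and related coupled-physics methods, ultrasound perturbs a medium while electrical or optical measurements are made on its boundary. The potentials solve
\begin{align}
 \nabla\cdot(\gamma\nabla u_i)=0\quad\text{in }X,\qquad u_i|_{\partial X}=g_i,\qquad 1\le i\le m,
 \label{eq:diff}
\end{align}
where $\gamma$ is symmetric and positive definite, and the perturbation gives access to the \emph{power densities} $H_{ij}=\gamma\nabla u_i\cdot\nabla u_j$ inside $X$; see \cite{ABCTF}. Our aim is to find how many illuminations $g_i$, and which ones, determine $\gamma$ when $X$ is two-dimensional.

Scalar coefficients were treated in \cite{CFGK,BBMT}. For planar tensors, Monard and Bal \cite{MB} proved that four illuminations determine the anisotropy $\tg=(\det\gamma)^{-1/2}\gamma$, with Lipschitz stability from $W^{1,\infty}$ to $L^\infty$, provided that two Jacobians and the gradient of their ratio vanish nowhere. They obtained such illuminations from complex geometrical optics solutions, which depend on the unknown tensor and require four to five derivatives of it. They also observed numerically that three illuminations were enough. Higher dimensions are treated under similar rank conditions in \cite{MB2,MR}, and \cite[Problem 1.1]{MB2} raises the uniqueness question for bounded measurable tensors. Knudsen, Markvorsen and Schl\"uter \cite{KMS} extended \cite{MB} to surfaces of genus zero. They conjectured that finitely many illuminations suffice in any genus, and asked whether four is optimal and whether the illuminations can be chosen independently of $\gamma$.

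We show that the anisotropy is determined with no smoothness and no rank condition, and that the optimal number of illuminations is three. We also give three fixed illuminations that determine the whole tensor, and prove the uniqueness assertion of the conjecture of \cite{KMS}.

The main idea is to use critical points as the source of information. Among the combinations of three solutions, one has a critical point at any prescribed place. Near that point its power density resembles $|\Phi|^2$, where $\Phi$ is holomorphic for the conformal structure $\tg$, and the zero of $\Phi$ reveals this structure. A doubling inequality makes the argument work at every scale for measurable coefficients. Quantitative unique continuation was used earlier to handle critical points in a scalar coupled-physics problem in \cite{A}.

Section \ref{sec:statement} states the results, which are proved in sections \ref{sec:anis}--\ref{sec:examples}. Section \ref{sec:conclu} concludes.

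\section{Statement of the main results}\label{sec:statement}

Let $X\subset\Rm^2$ be bounded, open and connected. For $\kappa>1$, let $\M_\kappa$ be the set of symmetric $2\times2$ matrices with eigenvalues in $[\kappa^{-1},\kappa]$. Throughout, $\gamma,\gamma'\in L^\infty(X,\M_\kappa)$, and we write
\[
 \sigma=(\det\gamma)^{1/2},\qquad \tg=\gamma/\sigma,\qquad \wtA=\tg^{1/2}.
\]
A prime always marks a quantity attached to $\gamma'$. An illumination is a function $g_i\in H^1(X)$, and the boundary condition means $u_i-g_i\in H^1_0(X)$. We call illuminations \emph{independent} if no nontrivial linear combination of them lies in $\Rm+H^1_0(X)$. Except in Theorem \ref{thm:two}, we take $m=3$, $\bfg=(g_1,g_2,g_3)$ and $H=\{H_{ij}\}_{i,j=1}^3$.

\paragraph{Determination of the anisotropy:} The first result needs no information on the boundary values of the second set of solutions.

\begin{theorem}[Anisotropy with $m=3$]\label{thm:anis}
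Let $\bfg$ be independent, and let $H'$ be the power densities of any three solutions $u_i'\in H^1(X)$ of $\nabla\cdot(\gamma'\nabla u_i')=0$. If $H=H'$ a.e., then $\tg=\tg'$ a.e.

More precisely, there is $\eta=\eta(\kappa)\in(0,1)$, and for each compact $K\subset X$ there are $C,N,r_0>0$ depending only on $X,K,\kappa,\bfg$, such that
\begin{align}
 \|\tg-\tg'\|_{L^1(K)}\le C\big(\omega(r)^\eta+r^{-N}\|H-H'\|_{L^1(X)}\big)^{1/2},\qquad 0<r\le r_0,
 \label{eq:stab}
\end{align}
where $\omega(r)=\sup_{|y|\le r}\big(\|\gamma(\cdot+y)-\gamma\|_{L^1(K)}+\|\gamma'(\cdot+y)-\gamma'\|_{L^1(K)}\big)$.
\end{theorem}

Suppose that $\omega(r)\le\Lambda r^\alpha$ for some $\alpha>0$, as is the case for tensors in $BV$ or in a fractional Sobolev space. Optimizing in $r$ then gives
\[
 \|\tg-\tg'\|_{L^1(K)}\le C\|H-H'\|_{L^1(X)}^{\alpha\eta/(2N+2\alpha\eta)}.
\]
Thus discontinuous tensors are allowed, and the data are not differentiated.

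\paragraph{Determination of the scalar factor:} Here the boundary conditions are needed, since replacing $(\gamma,u_i)$ by $(t^2\gamma,u_i/t)$ preserves $H$. Recall that a function is in $VMO_\loc$ if its mean oscillation over discs of radius $r$ tends to $0$ with $r$, uniformly on compact sets. This class contains the continuous functions and $H^1_\loc$.

\begin{theorem}[The whole tensor]\label{thm:full}
Suppose that $\gamma$ and $\gamma'$ have the same power densities for the same independent triple $\bfg$. Then $\gamma=\gamma'$ a.e.\ in each of the following cases:
\begin{itemize}
 \item[(a)] $\det(\nabla u_1,\nabla u_2)\ge0$ a.e.\ in $X$;
 \item[(b)] $\sigma,\sigma'\in VMO_\loc(X)$.
\end{itemize}
Case (b) also holds on every compact connected Riemannian surface with nonempty boundary.
\end{theorem}

The last assertion gives the uniqueness part of \cite[Conjecture 1.1]{KMS}, with three arbitrary independent illuminations. When $X$ is simply connected and Lipschitz, let $s$ denote counterclockwise arclength on $\partial X$, rescaled to total length $2\pi$.

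\begin{corollary}[Fixed illuminations]\label{cor:fixed}
Let $X$ be simply connected and Lipschitz. Let $g_1=\cos s$, $g_2=\sin s$, and let $g_3\in H^{1/2}(\partial X)$ be any function outside the span of $1,g_1,g_2$. Then $\gamma\mapsto H$ is injective on the set of all bounded measurable, symmetric, uniformly elliptic tensors.
\end{corollary}

\paragraph{Explicit reconstruction:} Put $U=(u_1,u_2)$ and $h=\{H_{ij}\}_{i,j=1}^2$. Where $h$ is invertible, define from the data
\[
 F=h^{-1}(H_{13},H_{23})^T,\qquad G=DF^T\,h\,DF .
\]

\begin{theorem}[Lipschitz stability]\label{thm:lip}
Let $X$ be smooth and simply connected, and let $\bfg=(\cos s,\sin s,\sin2s)$. For every $\gamma\in C^{3,\alpha}(\overline X,\M_\kappa)$, $0<\alpha<1$, the matrices $h$ and $G$ are positive definite throughout $\overline X$, and
\begin{align}
 \tg=(\det G)^{1/2}\,G^{-1}.
 \label{eq:formula}
\end{align}
If $\gamma$ and $\gamma'$ have $C^{3,\alpha}$ norm at most $\Lambda$, then with $C=C(X,\kappa,\alpha,\Lambda)$,
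\begin{align}
 \|\tg-\tg'\|_{L^\infty(X)}\le C\|H-H'\|_{W^{1,\infty}(X)},\qquad
 \|\gamma-\gamma'\|_{L^2(X)}\le C\|H-H'\|_{H^1(X)}.
 \label{eq:lip}
\end{align}
\end{theorem}

The first estimate is that of \cite[Theorem 2.2]{MB}, now with three illuminations that do not depend on $\gamma$. The second assumes nothing about $\gamma-\gamma'$ on $\partial X$.

\paragraph{Optimality of $m=3$:}

\begin{theorem}\label{thm:two}
For every $X$, every $\kappa>1$ and every pair $(g_1,g_2)$, there are smooth $\gamma,\gamma'$ with values in $\M_\kappa$, equal to $\Imm_2$ outside a compact subset of $X$, such that $\tg\ne\tg'$ and $H_{ij}=H'_{ij}$ for $1\le i,j\le2$.
\end{theorem}

\begin{remark}\label{rem:open}
We do not know whether Theorem \ref{thm:full} holds when both (a) and (b) are dropped. Section \ref{sec:jump} shows that the local rigidity behind case (b) fails for coefficients with jumps.
\end{remark}

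\section{Proof of Theorem \ref{thm:anis}}\label{sec:anis}

\subsection{Setting and preliminaries}

We write $J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$, $S:T=\operatorname{tr}(ST)$, $B_r=B(0,r)$ and $\partial=\partial/\partial z$. Solutions of the equation are called $\gamma$-harmonic. For a vector $c$ we set
\[
 u_c=\sum_ic_iu_i,\qquad E_c(x,r)=\int_{B(x,r)}|\nabla u_c|^2 .
\]
If $\phi$ is quasiconformal and preserves orientation, then $u$ is $\gamma$-harmonic if and only if $u\circ\phi^{-1}$ is harmonic for $\phi_\star\gamma=(D\phi\,\gamma\,D\phi^T/\det D\phi)\circ\phi^{-1}$. We use the following known facts.

\begin{itemize}
\item[(F1)] On a simply connected set, a $\gamma$-harmonic $u$ has a stream function, defined by $\nabla\tilde u=J\gamma\nabla u$. The map $f=u+i\tilde u$ is $\kappa$-quasiregular, with $\det Df=\gamma\nabla u\cdot\nabla u$. It factors as $f=\Phi\circ\chi$, where $\chi$ is a $\kappa$-quasiconformal map of $\Cm$ and $\Phi$ is holomorphic \cite{AIM}. In particular, a solution that is constant on a disc is constant.

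The \emph{branch points} of $f$, with their multiplicities, are the zeros of $(\partial\Phi)\circ\chi$. Suppose that $\kappa$-quasiregular maps $f_n$ converge locally uniformly to a nonconstant $f$ with no branch point on the boundary of a given disc. Then for large $n$, $f_n$ and $f$ have the same number of branch points in that disc. This follows from the compactness of normalized quasiconformal maps and Hurwitz's theorem.

\item[(F2)] If $1,u_1,u_2$ are linearly independent solutions, then $\det(\nabla u_1,\nabla u_2)\ne0$ a.e. This is \cite[Theorem 1.2]{J} applied to $u_j+i\tilde u_j$.

\item[(F3)] If $u_c+i\tilde u_c$ is locally injective for every $c\in\Rm^2\setminus\{0\}$, then so is $U=(u_1,u_2)$. If $X$ is a Jordan domain and $U\in C(\overline X)$ maps $\partial X$ homeomorphically onto a convex curve, preserving orientation, then $U$ is a homeomorphism and $\det DU>0$ a.e.\ \cite{AN,AN2}.

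\item[(F4)] There is $q=q(\kappa)>2$ such that $\|\nabla w\|_{L^q(B_1)}\le C\|\nabla w\|_{L^2(B_2)}$ for every $w$ that is $\gamma$-harmonic in $B_2$ \cite{Me}.

\item[(F5)] Every sequence $\gamma_n$ in $L^\infty(X,\M_\kappa)$ has a subsequence and a limit $\gamma$ in the same class such that weak $H^1$ limits of $\gamma_n$-harmonic functions are $\gamma$-harmonic \cite{Sp,MT}.
\end{itemize}

Doubling inequalities for measurable planar coefficients are known \cite{AE}. We prove the uniform version that we need.

\begin{lemma}\label{lem:doubling}
Let $\bfg$ be independent and $K\subset X$ compact. There are $r_0,L,N$, depending only on $X,K,\kappa,\bfg$, such that for $|c|=1$, $x\in K$ and $0<r\le r_0$ we have $B(x,2r)\subset X$ and
\[
 E_c(x,2r)\le L^2E_c(x,r/4),\qquad E_c(x,r/4)\ge r^N .
\]
\end{lemma}

\begin{proof}
Let $R=\operatorname{dist}(K,\partial X)$. The energies $E_c(x,R)$ are bounded above uniformly in $\gamma,c,x$. For each fixed $r\le R$, the energies $E_c(x,r)$ are also uniformly bounded below. Otherwise (F5) would give a solution with boundary value $c\cdot\bfg$, $|c|=1$, that is constant on a disc. It would be constant on $X$, contradicting independence.

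On $B(x,R)$, write $u_c+i\tilde u_c=\Phi\circ\chi$ with $\chi(x)=0$. Let $\ell_-(r)$ and $\ell_+(r)$ be the minimum and maximum of $|\chi|$ on $\partial B(x,r)$. By quasisymmetry, there are $\lambda=\lambda(\kappa)>1$ and $r_0=r_0(\kappa,R)\le\frac12\min(1,R)$ such that
\[
 \ell_+(2r)\le\lambda\,\ell_-(r/4)\quad\text{for all }r,\qquad \ell_+(r_0)\le t_0:=\ell_-(R)/\lambda .
\]
The function $I(t)=\int_{B_t}|\partial\Phi|^2$ is a power series in $t$ with nonnegative coefficients. Hence $\log I$ is convex in $\log t$, and $I(\lambda t)/I(t)$ is nondecreasing. A change of variables gives $\kappa^{-1}I(\ell_-(r))\le E_c(x,r)\le\kappa I(\ell_+(r))$. For $r\le r_0$ and $t=\ell_-(r/4)\le t_0$, we obtain
\[
 \frac{E_c(x,2r)}{E_c(x,r/4)}\le\kappa^2\frac{I(\lambda t)}{I(t)}\le\kappa^2\frac{I(\lambda t_0)}{I(t_0)}\le\kappa^4\frac{E_c(x,R)}{E_c(x,r_0)},
\]
which is uniformly bounded. Iterating this inequality up to scale $r_0$ gives the second assertion.
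\end{proof}

We freeze coefficients as follows. Let $w$ be $\gamma$-harmonic in $B_2$ and let $\gamma_0\in\M_\kappa$ be constant. The \emph{$\gamma_0$-replacement} of $w$ is the $\gamma_0$-harmonic function $p$ in $B_1$ with $p-w\in H^1_0(B_1)$. Testing both equations with $w-p$, and then using H\"older's inequality and (F4), gives
\begin{align}
 \|\nabla(w-p)\|_{L^2(B_1)}\le\kappa\|(\gamma-\gamma_0)\nabla w\|_{L^2(B_1)}
 \le C\|\gamma-\gamma_0\|_{L^1(B_1)}^\eta\|\nabla w\|_{L^2(B_2)},
 \label{eq:freeze}
\end{align}
with $\eta=\frac12-\frac1q$.

\subsection{Constant coefficients near a critical point}

\begin{lemma}\label{lem:const}
Let $\gamma_0,\gamma_0'\in\M_\kappa$ be constant. Let $p$ be $\gamma_0$-harmonic and $p'$ be $\gamma_0'$-harmonic in $B_1$, with
\[
 \|\nabla p\|_{L^2(B_1)},\ \|\nabla p'\|_{L^2(B_1)}\le L_1,\qquad \|\nabla p\|_{L^2(B_{1/4})}\ge\tfrac12,\qquad \nabla p(0)=0 .
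\]
Set $P=\gamma_0\nabla p\cdot\nabla p$ and $P'=\gamma_0'\nabla p'\cdot\nabla p'$. Then
$|\tg_0-\tg_0'|\le C(\kappa,L_1)\|P-P'\|_{L^1(B_1)}^{1/2}$.
\end{lemma}

\begin{proof}
Let $T(P)=P\,D^2P-\nabla P\otimes\nabla P$, which equals $P^2D^2\log P$ where $P>0$. In the coordinate $z=\gamma_0^{-1/2}x$ we have $P=|\Phi|^2$, with $\Phi=2\partial p$ holomorphic. Thus $\log P$ is $\gamma_0$-harmonic away from the zeros of $P$, and $\gamma_0:T(P)=0$. Likewise $\gamma_0':T(P')=0$.

Put $S=\gamma_0'-t\gamma_0$ with $t=\frac12\gamma_0^{-1}:\gamma_0'\in[\kappa^{-2},\kappa^2]$. Then $\gamma_0^{-1}:S=0$ and $|\tg_0-\tg_0'|\le C|S|$. Moreover,
\[
 S:T(P)=\gamma_0':\big(T(P)-T(P')\big).
\]
Interior estimates bound $P$ and $P'$ in $C^6(\overline B_{1/2})$. Interpolation between $L^1$ and $C^6$ therefore gives
\[
 \|S:T(P)\|_{L^\infty(B_{1/2})}\le C\|P-P'\|_{C^2(\overline B_{1/2})}\le C\|P-P'\|_{L^1(B_1)}^{1/2}.
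\]

It remains to show that the left-hand side is at least $|S|/C$. If not, compactness gives $\gamma_0$ and $p$ as in the statement and a symmetric $S\ne0$ with $\gamma_0^{-1}:S=0$ and $S:T(P)=0$ on $B_{1/2}$. In the coordinate $z$, the matrix $S$ becomes $\left[\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right]\ne0$, and $\Phi$ has a zero of finite order $k\ge1$ at the origin. Near the origin,
\[
 0=S:D^2\log P=4\operatorname{Re}\big((a+ib)\,\partial^2\log|\Phi|^2\big)=-4k\operatorname{Re}\frac{a+ib}{z^2}+O(1),
\]
which is impossible.
\end{proof}

\subsection{Proof of estimate \eqref{eq:stab}}\label{sec:proofstab}

Fix $r\le r_0$ and $x\in K$, and take $\gamma_0=\gamma(x)$ and $\gamma_0'=\gamma'(x)$. The gradient at $0$ of the $\gamma_0$-replacement of $y\mapsto u_c(x+ry)$ is a linear function of $c\in\Rm^3$ with values in $\Rm^2$. Choose a unit vector $c$ in its kernel, and set
\[
 w(y)=\frac{u_c(x+ry)}{E_c(x,r/4)^{1/2}},\qquad w'(y)=\frac{u'_c(x+ry)}{E_c(x,r/4)^{1/2}} .
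\]
Let $p$ be the $\gamma_0$-replacement of $w$ and $p'$ the $\gamma_0'$-replacement of $w'$. Then $\nabla p(0)=0$, and Lemma \ref{lem:doubling} gives $\|\nabla w\|_{L^2(B_{1/4})}=1$ and $\|\nabla w\|_{L^2(B_2)}\le L$. The same lemma shows that the power densities of $w$ and $w'$ differ in $L^1(B_2)$ by at most $\delta:=r^{-N}\|H-H'\|_{L^1(X)}$. Let
\[
 e(x)=\int_{B_1}\big(|\gamma(x+ry)-\gamma(x)|+|\gamma'(x+ry)-\gamma'(x)|\big)\,dy .
\]

We claim that
\begin{align}
 |\tg(x)-\tg'(x)|\le C\big(e(x)^\eta+\delta\big)^{1/2}.
 \label{eq:pointwise}
\end{align}
The left-hand side is bounded, so we may assume that $e(x)^\eta+\delta$ is smaller than any fixed constant. Then $\|\nabla w'\|_{L^2(B_2)}^2\le\kappa(\kappa L^2+1)$, and by \eqref{eq:freeze} the pair $p,p'$ satisfies the hypotheses of Lemma \ref{lem:const}. Both inequalities in \eqref{eq:freeze} together show that $P$ and $P'$ differ from the power densities of $w$ and $w'$ by at most $Ce(x)^\eta$ in $L^1(B_1)$. Hence $\|P-P'\|_{L^1(B_1)}\le C(e(x)^\eta+\delta)$, and Lemma \ref{lem:const} gives \eqref{eq:pointwise}.

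Since $\int_Ke\le\pi\omega(r)$, integrating \eqref{eq:pointwise} and using Jensen's inequality gives \eqref{eq:stab}. When $H=H'$, we let $r\to0$. Then $\omega(r)\to0$ by continuity of translation in $L^1$, and so $\tg=\tg'$. \qed

\section{Proof of Theorem \ref{thm:full}}\label{sec:full}

In this section $H=H'$, so that $\tg=\tg'$ by Theorem \ref{thm:anis}. We put $\rho=(\sigma/\sigma')^{1/2}$ and write $R_\theta$ for the rotation by the angle $\theta$.

\subsection{The rotation angle}

\begin{lemma}\label{lem:angle}
There is a measurable $\theta:X\to\Rm/2\pi\mathbb Z$ such that
\begin{align}
 \wtA\nabla u_j'=\rho\,R_\theta\,\wtA\nabla u_j\quad\text{a.e.},\qquad j=1,2,3.
 \label{eq:rot}
\end{align}
\end{lemma}

\begin{proof}
The triples $\sqrt\sigma\wtA\nabla u_j$ and $\sqrt{\sigma'}\wtA\nabla u_j'$ have the same Gram matrix, and by (F2) the first spans $\Rm^2$ a.e. They therefore differ by a unique measurable orthogonal matrix $O$. Thus $\nabla u_j'=M\nabla u_j$, where $M=\rho\wtA^{-1}O\wtA$ is bounded. We must show that $\det M>0$.

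Let $x$ be a Lebesgue point of $\gamma,\gamma'$ and $M$, and let $r\to0$ in the construction of section \ref{sec:proofstab}. Along a subsequence, the replacements converge in $B_{1/2}$ to a $\gamma(x)$-harmonic function $p$ and a $\gamma'(x)$-harmonic function $p'$, up to additive constants. By \eqref{eq:freeze}, $\nabla w$ and $\nabla w'$ converge to $\nabla p$ and $\nabla p'$ in $L^2(B_{1/2})$. Hence $\nabla p'=M(x)\nabla p$.

Since $\nabla p(0)=0$ and $\nabla p\not\equiv0$, there is a point where $D^2p\ne0$. At that point $D^2p'=M(x)D^2p\ne0$. A nonzero Hessian of a solution of a planar elliptic equation with constant coefficients has negative determinant. Therefore $\det M(x)>0$.
\end{proof}

\subsection{Constancy of the angle}

For smooth coefficients and a nonvanishing Jacobian, the next statement follows from the gradient equation for the angle in \cite{CFGK,MB}. We need it without derivatives, and across the set where the Jacobian vanishes.

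\begin{proposition}\label{prop:theta}
If $\sigma,\sigma'\in VMO_\loc(X)$, then $\theta$ is constant.
\end{proposition}

\begin{proof}
The statement is local. On a disc compactly contained in $X$, choose an orientation-preserving quasiconformal $\chi$ with $\chi_\star\tg=\Imm_2$. The matrix $\wtA D\chi^T$ is a positive multiple of a rotation, so this change of variables preserves \eqref{eq:rot} and $\theta$. It also preserves $VMO_\loc$ \cite{Re}. We may thus assume that $\tg=\Imm_2$ on a simply connected domain. Then \eqref{eq:rot} reads
\begin{align}
 du_j'=\rho\cos\theta\,du_j+\frac\rho\sigma\sin\theta\,d\tilde u_j,\qquad
 d\tilde u_j'=-\frac\sigma\rho\sin\theta\,du_j+\frac1\rho\cos\theta\,d\tilde u_j .
 \label{eq:forms}
\end{align}
From now on we only use $u_1$ and $u_2$. We write $f_c=u_c+i\tilde u_c$ for $c\in\Rm^2\setminus\{0\}$.

\medskip\noindent\emph{Step 1: blow-ups.} Let $x_n$ stay in a compact set and let $r_n\to0$. Consider $u_c(x_n+r_n\cdot)-u_c(x_n)$, normalized to have unit Dirichlet integral on $B_1$. Along a subsequence, $\sigma(x_n+r_n\cdot)$ converges in $L^1_\loc(\Rm^2)$ to a constant $\sigma_0$. By Lemma \ref{lem:doubling} and \eqref{eq:freeze}, applied on larger and larger discs, a further subsequence converges in $H^1_\loc(\Rm^2)$ to a nonconstant harmonic function. The limit has polynomial growth by Lemma \ref{lem:doubling}, so it equals $\operatorname{Re}\Phi$ for a polynomial $\Phi$ with $\Phi(0)=0$. The rescaled maps $f_c$ converge locally uniformly to $\operatorname{Re}\Phi+i\sigma_0\operatorname{Im}\Phi$.

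\medskip\noindent\emph{Step 2: if $\theta$ takes finitely many values a.e.\ on a disc, then it is constant there.} Otherwise some level set $Y$ of $\theta$ and its complement both have positive measure in the disc. Move a small disc along a segment from a density point of $Y$ to a density point of its complement. This gives discs $B(x_n,r_n)$, with $r_n\to0$, of which $Y$ fills exactly half.

Blow up $u_1$ and $u_1'$ with the same normalizing factor. The limits $p$ and $p'$ are harmonic and satisfy $\sigma_0|\nabla p|^2=\sigma_0'|\nabla p'|^2$. The meromorphic function $\partial p'/\partial p$ has constant modulus, so it is constant. By \eqref{eq:rot}, $e^{i\theta(x_n+r_n\cdot)}$ converges in measure on $B_1$ to a constant. But it takes one fixed value on half of $B_1$ and stays a fixed distance from that value on the other half, a contradiction.

\medskip\noindent\emph{Step 3: the branch set.} Let $Z$ be the set of points at which some $f_c$ is branched. It is closed by (F1). Apply Step 1 with $x_n=x$.

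If $f_c$ is branched at $x$, then (F1) gives $\partial\Phi(0)=0$ for every blow-up limit. Hence $\limsup_{r\to0}E_c(x,r/2)/E_c(x,r)\le1/16$. If $f_c$ is not branched at $x$, then (F1) shows that the polynomial $\partial\Phi$ has no zero. It is then constant, and the ratio tends to $1/4$. Therefore
\[
 f_c\text{ is branched at }x\quad\Longleftrightarrow\quad E_c(x,r)=O(r^3).
\]
This has two consequences. First, $Z$ has measure zero, by (F2) and Lebesgue's differentiation theorem. Second, the vectors $c$ for which $f_c$ is branched at a given $x$ form, together with $0$, a linear subspace. We call $x$ a \emph{base point} if this subspace is $\Rm^2$. Base points are branch points of $f_1=u_1+i\tilde u_1$, so they form a discrete set.

\medskip\noindent\emph{Step 4: $\theta$ is locally constant outside $Z$.} Near a point outside $Z$, both $f_1$ and $U$ are injective by (F3). Thus $\det DU$ has one strict sign a.e., by (F2). As in \cite{AN}, take $(y_1,y_2)=(u_1,\tilde u_1)$ as coordinates. The tensor becomes $\operatorname{diag}(1,\sigma^2)$. Hence $\nabla\tilde u_2=(-\sigma^2\partial_2u_2,\partial_1u_2)$, and $\partial_2u_2$ has one strict sign a.e.

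For a locally Lipschitz function $v$, set $\varpi_v=\partial_1v\,du_2+\partial_2v\,d\tilde u_2$. Direct computation gives
\begin{align}
 dv\wedge\varpi_v=\big((\partial_1v)^2+\sigma^2(\partial_2v)^2\big)\,\partial_2u_2\,dy,\qquad
 d\varpi_v=(\partial_1^2v+\sigma^2\partial_2^2v)\,\partial_2u_2\,dy,
 \label{eq:wedge}
\end{align}
where the second identity assumes $v\in H^2_\loc$.

Let $a=u_1'$ and $b=\tilde u_1'$, and write $a_j=\partial_ja$ and $b_j=\partial_jb$. By \eqref{eq:forms} with $j=1$, the four coefficients in \eqref{eq:forms} are $a_1,a_2,b_1,b_2$. So $a$ and $b$ are Lipschitz, and
\begin{align}
 a_1b_2=\cos^2\theta,\qquad a_1b_2-a_2b_1=1,\qquad a_1b_1+\sigma^2a_2b_2=0 .
 \label{eq:algebra}
\end{align}
By \eqref{eq:forms} with $j=2$, the forms $\varpi_a=du_2'$ and $\varpi_b=d\tilde u_2'$ are closed.

Let $v$ be $a$ or $b$. On a small disc $B$, the problem
\[
 \partial_1^2w+\sigma^2\partial_2^2w=0\quad\text{in }B,\qquad w=v\quad\text{on }\partial B,
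\]
has a solution $w\in H^2_\loc(B)\cap C^1(B)\cap C(\overline B)$. This holds in the plane for all bounded measurable, uniformly elliptic coefficients; see \cite{Ta} and \cite[Chapter 17]{AIM}. By \eqref{eq:wedge}, the form $\varpi_{v-w}$ is closed. For $\eps>0$, the Lipschitz functions $(\pm(v-w)-\eps)_+$ have compact support in $B$, so
\[
 \int_Bd\big(\pm(v-w)-\eps\big)_+\wedge\varpi_{v-w}=0 .
\]
The first identity in \eqref{eq:wedge} shows that these functions vanish. Hence $v=w$.

Thus $a,b\in H^2_\loc$, and they satisfy $\nabla a_1=\mathsf J\nabla a_2$ and $\nabla b_1=\mathsf J\nabla b_2$, where $\mathsf J=\left[\begin{smallmatrix}0&-\sigma^2\\1&0\end{smallmatrix}\right]$ and $\mathsf J^2=-\sigma^2\Imm_2$. By \eqref{eq:algebra}, the vector $V=\nabla\cos^2\theta$ has the two expressions
\[
 V=b_2\,\mathsf J\nabla a_2+a_1\nabla b_2=b_1\nabla a_2+a_2\,\mathsf J\nabla b_2 .
\]
Apply $a_2\mathsf J$ to the first and use the last identity in \eqref{eq:algebra}. The result is $a_1$ times the second, so $a_2\mathsf JV=a_1V$. Since $\nabla a\ne0$ and $\mathsf J$ has no real eigenvalue, $V=0$. So $\theta$ takes at most four values on $B$, and Step 2 applies.

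\medskip\noindent\emph{Step 5: crossing $Z$.} Let $\Sigma$ be the set of points having no neighborhood on which $\theta$ is a.e.\ constant. It is a closed subset of $Z$ without isolated points. Suppose that it is not empty. Then it contains points that are not base points. At each such point $y$, there is a unique line $[c(y)]$ for which $f_{c(y)}$ is branched at $y$, with some multiplicity $\nu(y)\ge1$. By (F1), $[c(y)]$ depends continuously on $y$.

Choose such a point $x\in\Sigma$ with $\nu(x)$ minimal. Take a closed disc around $x$ that contains no base point and no other branch point of $f_{c(x)}$. For $c$ near $c(x)$, the map $f_c$ has exactly $\nu(x)$ branch points in this disc, counted with multiplicity. By minimality, at most one of them lies in $\Sigma$. Hence, on a smaller closed disc $\overline B$ centered at $x$, the map $y\mapsto[c(y)]$ is a continuous injection of $\Sigma\cap\overline B$ into an interval.

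A compact planar set homeomorphic to a subset of $\Rm$ lies on a simple arc, by the Moore--Kline theorem \cite{MK}. By the Schoenflies theorem, $x$ has a neighborhood in $B$ that this arc divides into at most two components. The arc is nowhere dense and $\Sigma$ has measure zero, so $\theta$ takes at most two values a.e.\ near $x$. Step 2 gives $x\notin\Sigma$, a contradiction. Thus $\Sigma$ is empty.
\end{proof}

\subsection{Use of the boundary conditions}

\paragraph{Case (a):} By \eqref{eq:rot}, $\wtA\nabla(u_j'-u_j)=(\rho R_\theta-\Imm_2)\wtA\nabla u_j$. The components of $U'-U$ lie in $H_0^1(X)$, so
\[
 0=\int_X\det D(U'-U)=\int_X|\rho e^{i\theta}-1|^2\det DU .
\]
By (a) and (F2), $\det DU>0$ a.e. Hence $\rho=1$ and $\gamma=\gamma'$.

\paragraph{Case (b):} Since $u_1'-u_1\in H^1_0(X)$, we have
\[
 \int_X\det(\nabla u_1,\nabla u_1')=0,\qquad
 \int_X\gamma\nabla u_1\cdot\nabla u_1'=\int_XH_{11}=\int_X\gamma'\nabla u_1\cdot\nabla u_1' .
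\]
The angle $\theta$ is constant by Proposition \ref{prop:theta}. Inserting \eqref{eq:rot} therefore gives
\[
 \sin\theta\int_X\frac\rho\sigma H_{11}=0,\qquad \cos\theta\int_X(\rho+\rho^{-1})H_{11}=2\int_XH_{11}.
\]
Since $H_{11}>0$ a.e., the first identity gives $\sin\theta=0$. The second then gives $\cos\theta=1$ and $\rho=1$.

\paragraph{Surfaces:} Let $X$ be a surface with metric $\mathsf g$. Passing to the oriented double cover if necessary, we may assume that $X$ is oriented. In a chart, the equation takes the form \eqref{eq:diff} with tensor $\sqrt{\det\mathsf g}\,\gamma\mathsf g^{-1}$, which has the same determinant as $\gamma$. The power densities are multiplied by the known factor $\sqrt{\det\mathsf g}$.

By (F1), the restrictions of $1,u_1,u_2,u_3$ to any coordinate disc are linearly independent. Theorem \ref{thm:anis}, Lemma \ref{lem:angle} and Proposition \ref{prop:theta} use no boundary information on the $u_j'$, so they apply in each such disc. The angle $\theta$ does not depend on the oriented chart, hence is constant on $X$. The integral identities of case (b) are coordinate invariant and complete the proof. \qed

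\begin{proof}[Proof of Corollary \ref{cor:fixed}]
The triple is independent. The solutions $u_1,u_2$ are continuous on $\overline X$, and (F3) shows that case (a) holds.
\end{proof}

\section{Reconstruction procedure and proof of Theorem \ref{thm:lip}}\label{sec:recons}

Under the hypotheses of Theorem \ref{thm:lip}, Schauder theory gives $u_i\in C^{4,\alpha}(\overline X)$.

\subsection{Order of critical points}

The next lemma uses the classical counting of nodal sectors; compare \cite{AM}.

\begin{lemma}\label{lem:order}
Let $u$ be the solution whose boundary value $g$ is a trigonometric polynomial in $s$ of degree $d\in\{1,2\}$. At each $x_0\in\overline X$, the function $u-u(x_0)$ vanishes to order at most $d$.
\end{lemma}

\begin{proof}
We may assume $u(x_0)=0$. The function $g$ has at most $2d$ zeros, counted with multiplicity. We have $u(x)=p(x-x_0)+o(|x-x_0|^k)$, where $p\ne0$ is a homogeneous $\gamma(x_0)$-harmonic polynomial of some degree $k\ge1$. For $x_0\in X$, this is the Hartman--Wintner theorem \cite{HW}. For $x_0\in\partial X$, it follows from Taylor's formula and the equation, since $g$ vanishes to order at most $4$.

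Consequently there are short segments in $X$ issuing from $x_0$ on which $u$ has alternating strict signs. There are $2k$ of them if $x_0\in X$, and $k$ of them if $x_0\in\partial X$. These segments lie in distinct components of $\{u\ne0\}\cap X$. Otherwise two of them, joined inside their component, would form a Jordan curve enclosing points where $u$ has the opposite sign. Since $X$ is simply connected, this would contradict the maximum principle.

By the maximum principle again, each of these components reaches a boundary point where $g$ has the same strict sign. The segments thus extend to arcs ending on $\partial X$, disjoint except at $x_0$, whose endpoints occur in the same order. If $x_0\in X$, then $g$ has at least $2k$ zeros. If $x_0\in\partial X$, then $g$ has at least $k-1$ zeros other than $x_0$, and a zero of order at least $k$ at $x_0$. In both cases $2k-1\le2d$, so $k\le d$.
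\end{proof}

\subsection{Reconstruction of $\tg$}

The computation below expands $\nabla u_3$ in the basis $(\nabla u_1,\nabla u_2)$ and differentiates the coefficients, as in \cite{MB2}. Lemma \ref{lem:order} ensures that it never degenerates.

The case $d=1$ shows that $\det DU\ne0$ on $\overline X$, and the sign is positive by (F3). So $h=DU\gamma DU^T$ is positive definite and $\nabla u_3=F_1\nabla u_1+F_2\nabla u_2$. Differentiating this identity gives
\[
 W:=D^2u_3-F_1D^2u_1-F_2D^2u_2=DF^TDU .
\]
At a point $x_0$, the matrix $W$ is the Hessian of the solution $u_3-F_1(x_0)u_1-F_2(x_0)u_2$, whose gradient vanishes at $x_0$. The equation gives $\gamma:W=0$, and the case $d=2$ of Lemma \ref{lem:order} gives $W\ne0$. Thus $\wtA W\wtA$ is symmetric, trace-free and nonzero, so its square is $t\,\Imm_2$ for some $t>0$. It follows that
\[
 G=DF^TDU\,\gamma\,DU^TDF=W\gamma W=t\sigma\,\tg^{-1},
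\]
which proves \eqref{eq:formula}.

The right-hand side of \eqref{eq:formula} is a smooth function of $(H,\nabla H)$ on the open set where $h$ and $G$ are positive definite. The tensors with $C^{3,\alpha}$ norm at most $\Lambda$ form a compact set in $C^2(\overline X,\M_\kappa)$, and $H\in C^1(\overline X)$ depends continuously on $\gamma$. Hence all the values of $(H,\nabla H)$ lie in one compact subset of that open set. Therefore, pointwise,
\begin{align}
 |\tg-\tg'|\le C\big(|H-H'|+|\nabla H-\nabla H'|\big).
 \label{eq:lippoint}
\end{align}
This gives the first estimate in \eqref{eq:lip}.

\subsection{Reconstruction of $\sigma$}

Once $\tg$ is known, the second method of \cite{MB} applies. It recovers $U$ from the coercive linear system
\[
 \sum_{j=1}^2\nabla\cdot\big(\sqrt{\det h}\,(h^{-1})_{ij}\,\tg\nabla u_j\big)=0,\qquad u_i|_{\partial X}=g_i,\qquad i=1,2,
\]
after which $\sigma=\sqrt{\det h}/\det DU$.

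For stability, note that $h^{-1/2}DU\wtA=\sigma^{-1/2}R$ for a rotation $R$, and likewise for $\gamma'$. Thus
\[
 h^{-1/2}D(U'-U)\wtA=Q+\mathcal E,\qquad Q=\sigma'^{-1/2}R'-\sigma^{-1/2}R,\qquad |\mathcal E|\le C\big(|h-h'|+|\tg-\tg'|\big).
\]
The matrix $Q$ is a multiple of a rotation. In the Frobenius norm, this gives
\[
 \det Q=\tfrac12|Q|^2\ge(\sigma'^{-1/2}-\sigma^{-1/2})^2,\qquad \det(Q+\mathcal E)\ge\tfrac14|Q|^2-\tfrac32|\mathcal E|^2 .
\]
Since
\[
 0=\int_X\det D(U'-U)=\int_X\sqrt{\det h}\,\det(Q+\mathcal E)
\]
and $\det h$ is bounded above and below, we obtain $\|\sigma-\sigma'\|_{L^2}\le C\|\mathcal E\|_{L^2}$. Together with \eqref{eq:lippoint}, this proves the second estimate in \eqref{eq:lip}. \qed

\section{Examples of non-uniqueness}\label{sec:examples}

\subsection{Two illuminations: proof of Theorem \ref{thm:two}}

We first make the power densities constant on a small disc, and then use the classical invariance of the equation under changes of variables.

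By enlarging their span if necessary, we may assume that $g_1,g_2$ are independent. Let $U=(u_1,u_2)$ be their harmonic extension. By (F2), after possibly exchanging $u_1$ and $u_2$, the map $U$ is an orientation-preserving diffeomorphism near some $x_0\in X$. The coordinate functions are harmonic for $U_\star\Imm_2$, so this symmetric tensor is divergence-free. Near $y_0=U(x_0)$ it therefore equals $\operatorname{cof}D^2\psi$ for a smooth function $\psi$.

Let $U^\circ$ be the Taylor polynomial of degree $1$ of $U$ at $x_0$, and $\psi^\circ$ that of degree $2$ of $\psi$ at $y_0$. With $\varphi\in C_c^\infty(B_1)$ equal to $1$ near $0$, set
\[
 U_\eps=U+\varphi\Big(\frac{x-x_0}\eps\Big)(U^\circ-U),\qquad
 \psi_\eps=\psi+\varphi\Big(\frac{y-y_0}\eps\Big)(\psi^\circ-\psi).
\]
Then $DU_\eps-DU$ and $D^2\psi_\eps-D^2\psi$ are $O(\eps)$. For small $\eps$, define $\gamma=(U_\eps^{-1})_\star\operatorname{cof}D^2\psi_\eps$ near $x_0$, and $\gamma=\Imm_2$ elsewhere. This tensor is smooth and equals $\Imm_2+O(\eps)$. Since $\operatorname{cof}D^2\psi_\eps$ is divergence-free, the components of $U_\eps$ solve \eqref{eq:diff}. On a small disc $B$ centered at $x_0$, we have $\gamma=\Imm_2$ and $DU_\eps=DU(x_0)$, so the power densities $h$ are constant on $B$.

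In polar coordinates about $x_0$, let $\phi(r,\vartheta)=(r,\vartheta+\tau(r))$. Here $\tau\not\equiv0$ is smooth and small in $C^1$, and it vanishes near $r=0$ and for $r$ near or above the radius of $B$. The map $\phi$ preserves area and is the identity outside $B$. The tensor $\gamma'=\phi_\star\gamma$ has solutions $U_\eps\circ\phi^{-1}$, with the same boundary values, and its power densities are $h\circ\phi^{-1}=h$. But $\tg'\ne\tg$, because $\phi$ is not conformal on $B$. \qed

\subsection{A jump of the angle}\label{sec:jump}

Let $X$ be the unit disc, let $k>0$ with $k\ne1$, and write $z^j=p_j+iq_j$ for $j\ge1$. Take $\gamma=\Imm_2$ and $u_j=p_j+kq_j$, and define
\[
 (\gamma',u_j')=\begin{cases}(\Imm_2,\ p_j+kq_j),&x_2>0,\\ (k^2\Imm_2,\ p_j+q_j/k),&x_2<0.\end{cases}
\]
On the axis $x_2=0$ we have $q_j=\partial_2p_j=0$. So $u_j'$ and its flux are continuous there, and $u_j'$ is $\gamma'$-harmonic. Since $\nabla q_j=J\nabla p_j$,
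\[
 H_{ij}=H_{ij}'=(1+k^2)\nabla p_i\cdot\nabla p_j\qquad\text{for all }i,j .
\]
The angle $\theta$ is zero above the axis and a nonzero constant below it. Thus Proposition \ref{prop:theta} fails for piecewise constant coefficients, however many solutions are used. The boundary values differ on the lower half-circle, so this example does not settle the question in Remark \ref{rem:open}.

\section{Conclusions}\label{sec:conclu}

In two dimensions, exactly three illuminations are needed to determine the anisotropy from power densities. Linear independence modulo constants is the only requirement on them, and uniform ellipticity is the only requirement on the symmetric tensor. The scalar factor is determined as well, either by a fixed triple on a simply connected domain, or by any independent triple when it has vanishing mean oscillation.

Two questions remain. The first is whether an arbitrary independent triple determines an arbitrary measurable scalar factor; by section \ref{sec:jump}, a proof would have to use the boundary conditions globally. The second is to find the best H\"older exponent in the stability estimate, which our argument does not give.

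\end{document}
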